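\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\w}{\omega}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\ran}{ran}
\newcommand{\case}[2]{\medskip\noindent\textbf{#1:} #2\par}

\title{High dimensional countable compactness and powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in \textsf{ZFC} a subspace of $\beta\w$ which is $\cB$-cascade countably compact for every barrier $\cB$ and whose square is not pseudocompact. A two dimensional example with non countably compact square was obtained by Corral, Memarpanahi and Szeptycki from a Ramsey ultrafilter, and Rodrigues, Szeptycki and Tomita reached all finite dimensions in \textsf{ZFC}. More generally, for every cardinal $2\leq\kappa\leq\fu^+$ we find a space whose powers below $\kappa$ are cascade countably compact for every barrier and whose $\kappa$-th power is not countably compact. The bound $\fu^+$ is consistently optimal, and we characterize the cardinals $\kappa>\fc$ for which such a space exists. We also show that the classes of $\alpha$-countably compact spaces, $1\leq\alpha<\w_1$, are pairwise different.
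\end{abstract}

\maketitle

\section{Introduction and notation}

A high dimensional sequence in a space $X$ is a map $f:\cB\to X$ defined on a barrier $\cB$, such as $[\w]^n$. Its dimension is a countable ordinal, the rank of $\cB$. Given a free ultrafilter $p$, one can take $p$-limits of $f$ one coordinate at a time, beginning with the last. The space is $\cB$-cascade countably compact if, for every $f$ and a suitable $p$, this process can be carried out inside $X$. It is $\cB$-countably compact if only the final limit is required to lie in $X$. For $\cB=[\w]^2$ the first property is the double countable compactness of T. Banakh, S. Dimitrova and O. Gutik \cite{BDG}. The second is due to C. Corral, P. Memarpanahi and P. Szeptycki \cite{CMS}, and the general form of the first to V. Rodrigues, P. Szeptycki and A. Tomita \cite{RST}.

Nov\'ak \cite{Nov} and Terasaka \cite{Ter} showed that the square of a countably compact space need not be countably compact, and it was asked in \cite{BDG} whether this can happen for a doubly countably compact space. An example was given in \cite[Theorem 4.8]{CMS}, assuming a Ramsey ultrafilter. In \cite{RST} the assumption was removed and every finite dimension was reached: if $|A|<2^\fc$, then $\beta\w\setminus A$ is $[\w]^n$-cascade countably compact for all $n$, and some space with all these properties has a non countably compact square. The proof uses a theorem of Carlson, Hindman and Strauss \cite{CHS} to pass to a subsequence with discrete range, and it is shown in \cite{RST} that this step fails for every uniform barrier of infinite rank. The same paper contains a group which is $\cB$-countably compact for every $\cB$ and whose square is not countably compact. By the product theorem proved there, that group is not doubly countably compact.

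We treat all ranks at once. In place of discreteness, we use the fact that $p$ can be recovered from the limit point that it produces. The following results are proved in \textsf{ZFC}.
\begin{enumerate}
\item If $|A|<2^\fc$, then $(\beta\w\setminus A)^\w$ is $\cB$-cascade countably compact for every barrier $\cB$ (Theorem \ref{complement}).
\item For every cardinal $2\leq\kappa\leq\fu^+$ there is a space whose powers below $\kappa$ are $\cB$-cascade countably compact for every $\cB$, while its $\kappa$-th power is not countably compact (Theorem \ref{main}). For $\kappa>\fc$ such a space exists exactly when there are $\kappa$ free ultrafilters no two of which have a common free Rudin--Keisler predecessor (Theorem \ref{large}).
\item For every $2\leq\alpha<\w_1$ there is a space which is not $\alpha$-countably compact although its countable power is cascade countably compact in all smaller dimensions (Theorem \ref{hierarchy}). This answers Questions 3.9, 3.10 and 4.18 of \cite{CMS}.
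\end{enumerate}
In the Miller model no $\kappa>\fu^+$ is possible in (2). The only cardinals about which we have no general result are those with $\fu^+<\kappa\leq\fc$.

\vspace{5mm}

All spaces are Tychonoff. We identify $n\in\w$ with its principal ultrafilter, and $M^*$ is the set of free ultrafilters containing $M$. A map $h$ between countable sets is identified with its Stone--\v Cech extension, and $h(x)$ is called an \emph{image} of the ultrafilter $x$. The least size of a base of a free ultrafilter on $\w$ is $\fu$, so $\w_1\leq\fu\leq\fc$.

We write $t\sqsubseteq s$ if $t$ is an initial segment of $s$. A \emph{front} on an infinite set $N\subseteq\w$ is a $\sqsubseteq$-antichain $\cB\subseteq[N]^{<\w}$ containing an initial segment of each infinite subset of $N$. It is a \emph{barrier} if it is also a $\subseteq$-antichain. The wording of \cite{CMS} allows all fronts as barriers. Our positive results hold for fronts and our negative ones are witnessed by barriers, so either convention may be used. Unless stated otherwise, $N$ is cofinite.

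Let $T(\cB)$ be the well-founded tree of initial segments of members of $\cB$, and let $\rho(\cB)$ be its rank. Put $\cB|M=\{s\in\cB:s\subseteq M\}$, which is a front on $M$ for infinite $M\subseteq N$. For $t\in T(\cB)$ put $\cB[t]=\{s\setminus t:t\sqsubseteq s\in\cB\}$. This is a front, and its rank is smaller than $\rho(\cB)$ if $t\neq\emptyset$. We allow the front $\{\emptyset\}$, of rank $0$. We use two partition theorems.
\begin{itemize}
\item (Nash-Williams \cite{NW}) For every finite coloring of a front $\cB$ on an infinite set $N$ there is $M\in[N]^\w$ such that $\cB|M$ is monochromatic.
\item (Pudl\'ak--R\"odl \cite{PR}) If $\cB$ is a barrier on an infinite set $N$ and $k:\cB\to\w$, there are $M\in[N]^\w$ and sets $\varphi(s)\subseteq s$, for $s\in\cB|M$, such that $k(s)=k(s')$ if and only if $\varphi(s)=\varphi(s')$.
\end{itemize}
Coloring the $\subseteq$-minimal members of a front shows that every infinite set has an infinite subset $M$ such that $\cB|M$ is a barrier on $M$. In that case every subset $t$ of a member $s$ of $\cB|M$ is in $T(\cB)$. Indeed, $t\cup\{n\in M:n>\max s\}$ has an initial segment in $\cB|M$, which cannot be a proper subset of $t$.

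For $p\in\w^*$, a subtree $T\subseteq T(\cB)$ containing $\emptyset$ is \emph{$p$-branching} if
$$\{n>\max t:t\cup\{n\}\in T\}\in p\quad\text{for all }t\in T\setminus\cB.$$
The sets $T\cap\cB$, for such $T$, generate an ultrafilter $p^\cB$ on $\cB$. It contains $\cB|M$ for each $M\in p$.

From now on a \emph{sequence} is a map defined on a front. If $f:\cB\to K$ with $K$ compact, let $\hat f(p)$ be the $p^\cB$-limit of $f$. For $t\in T(\cB)$ define $f_t:\cB[t]\to K$ by $f_t(s)=f(t\cup s)$. Then
$$\hat f_t(p)=f(t)\quad(t\in\cB),\qquad \hat f_t(p)=p\text{-}\lim_n\hat f_{t\cup\{n\}}(p)\quad(t\notin\cB).$$

\begin{dfn}\cite{CMS,RST}
Let $X$ be a subspace of a compact space $K$.
\begin{enumerate}
\item $X$ is \emph{$\cB$-countably compact} if for each $f:\cB\to X$ there is $p\in\w^*$ with $\hat f(p)\in X$.
\item $X$ is \emph{$\cB$-cascade countably compact} if for each $f:\cB\to X$ there are $p\in\w^*$ and a $p$-branching tree $T$ with $\hat f_t(p)\in X$ for all $t\in T$.
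\end{enumerate}
We write $\alpha$ in place of $\cB$ if the property holds for all fronts of rank $\alpha$, and $\w_1$ if it holds for all fronts.
\end{dfn}

Neither property depends on $K$. In rank $1$ both are countable compactness.

\section{Recovering an ultrafilter from a limit point}

We begin with a way of sending countably many ultrafilters to principal ones.

\begin{lem}\label{firstfailure}
Let $D_i\subseteq\w$ for $i\in\w$. Define $h(j)=\min\{i:j\notin D_i\}$, with $h(j)=0$ if there is no such $i$.
\begin{enumerate}
\item If $x\in\beta\w$ omits some $D_i$, then $h(x)=\min\{i:D_i\notin x\}$.
\item Suppose that $x=p\text{-}\lim x_n$ contains every $D_i$, while no $x_n$ does. Let $g(n)=\min\{i:D_i\notin x_n\}$. Then $h(x)=g(p)$, and this ultrafilter is free.
\end{enumerate}
\end{lem}

\begin{proof}
If $i$ is least with $D_i\notin x$, then $x$ contains $\bigcap_{l<i}D_l\setminus D_i$, where $h$ is constantly $i$. This gives (1), and the equality in (2) follows by continuity. For each $i$ we have $D_i\in x_n$, and hence $g(n)\neq i$, for $p$-many $n$. So $g(p)$ is free.
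\end{proof}

\begin{lem}\label{selector}
Let $f:\cB\to\beta\w$ and $N\in[\w]^\w$. There is $M\in[N]^\w$ such that either $f$ is constant on $\cB|M$, or some $h:\w\to\w$ satisfies $h(f(s))\in s$ for all $s\in\cB|M$.
\end{lem}

\begin{proof}
Assume that the first alternative fails for every $M\in[N]^\w$. Choose sets $D_i$, $i\in\w$, which separate the points of the countable set $\ran f$. Apply the Nash-Williams theorem to each $D_i$ in turn and take a pseudointersection. After replacing some $D_i$ by their complements, we have $M\in[N]^\w$ such that for each $i$ there is $n_i$ with
$$D_i\in f(s)\quad\text{for all }s\in\cB|(M\setminus n_i).$$
At most one point of $\ran f$ contains all the $D_i$. By the Nash-Williams theorem and our assumption, we may shrink $M$ so that $f$ does not take this value on $\cB|M$, and so that $\cB|M$ is a barrier.

Let $h_0$ be the function from Lemma \ref{firstfailure}. For $s\in\cB|M$ we have
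$$k(s):=h_0(f(s))=\min\{i:D_i\notin f(s)\}\in\w.$$
By the choice of the $n_i$, the map $k$ is not constant on $\cB|M'$ for any infinite $M'\subseteq M$. Shrink $M$ and take $\varphi$ as in the Pudl\'ak--R\"odl theorem. Since $k$ is constant on $\{s:\varphi(s)=\emptyset\}$, one more application of the Nash-Williams theorem makes $\varphi(s)$ nonempty for all $s\in\cB|M$. As $k(s)$ determines $\varphi(s)$, there is $h_1:\w\to\w$ with $h_1(k(s))=\max\varphi(s)\in s$. Take $h=h_1\circ h_0$.
\end{proof}

The next theorem gives a positive answer to Question 4.19 of \cite{CMS} for every barrier. For finite ranks such an answer also follows from \cite{CHS}.

\begin{thm}\label{dichotomy}
Let $f:\cB\to\beta\w$ and $N\in[\w]^\w$. There is $M\in[N]^\w$ such that either $f$ is constant on $\cB|M$, or some $h:\w\to\w$ satisfies $h(\hat f(p))=p$ for all $p\in M^*$. In the second case $\hat f$ is one-to-one on $M^*$.
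\end{thm}

\begin{proof}
Suppose that $M$ and $h$ satisfy the second alternative of Lemma \ref{selector}, and let $E\in p\in M^*$. Then $h^{-1}[E]\in f(s)$ for all $s$ in the set $\cB|(M\cap E)$, which belongs to $p^\cB$. Hence $E\in h(\hat f(p))$. So $p\subseteq h(\hat f(p))$, and the two ultrafilters are equal.
\end{proof}

A statement about all $p\in M^*$ remains true for every infinite $M'\subseteq^*M$. Thus, given countably many such statements, each obtainable inside any infinite set, we can obtain all of them on a single $M$. We call this \emph{diagonalizing}.

For a family $\cF$ of sequences in $\beta\w$, possibly with different domains, define the set of its \emph{new limits} along $p$ by
$$\Lambda(\cF,p)=\{\hat f(p):f\in\cF\text{ and }\hat f(p)\notin\ran f\}.$$

\begin{coro}\label{countableavoid}
Let $\cF$ be a countable family of sequences in $\beta\w$, let $N\in[\w]^\w$ and let $A\subseteq\beta\w$.
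\begin{enumerate}
\item If $|A|<2^\fc$, then $\Lambda(\cF,p)\cap A=\emptyset$ for some $p\in N^*$.
\item If $A$ is countable, then there is $M\in[N]^\w$ such that $\Lambda(\cF,p)\cap A=\emptyset$ for all $p\in M^*$.
\end{enumerate}
\end{coro}

\begin{proof}
Diagonalizing, find $M\in[N]^\w$ such that for each $f\in\cF$ the map $\hat f$ on $M^*$ is either one-to-one or constant with value in $\ran f$. Then at most $|A|\cdot\w$ of the $2^\fc$ points $p\in M^*$ have $\Lambda(\cF,p)\cap A\neq\emptyset$. This proves (1). If there are only countably many such points, some member of an uncountable almost disjoint family on $M$ belongs to none of them. This proves (2).
\end{proof}

\begin{thm}\label{complement}
If $A\subseteq\beta\w$ and $|A|<2^\fc$, then $(\beta\w\setminus A)^\w$ is $\w_1$-cascade countably compact.
\end{thm}

\begin{proof}
Let $f^i:\cB\to\beta\w\setminus A$, $i\in\w$, be the coordinates of a sequence in the power. Apply Corollary \ref{countableavoid}(1) to $\{f^i_t:i\in\w,\ t\in T(\cB)\}$. For the resulting $p$, every $\hat f^i_t(p)$ is outside $A$.
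\end{proof}

The example $A=\w^*$ shows that $2^\fc$ is the best bound. In Section \ref{dimensions} we will need one more consequence of Lemma \ref{selector}. For maps into $\w$ it is the free set theorem for barriers, for which see \cite{CG}.

\begin{coro}\label{free}
Let $z:\cB\to\beta\w$ and $N\in[\w]^\w$. There is $M\in[N]^\w$ such that, for every $s\in\cB|M$, if $M\in z(s)$ then $z(s)\in s$.
\end{coro}

\begin{proof}
Apply Lemma \ref{selector} to $z$. In the constant case, shrink $M$ so that it does not belong to the constant value. In the other case, $h$ is constant or one-to-one on an infinite subset of $M$, so we can shrink $M$ until $h(j)\neq j'$ for all distinct $j,j'\in M$. Let $s\in\cB|M$ and $i=h(z(s))\in s$. If $M\in z(s)$, then $z(s)$ contains $M\cap h^{-1}[\{i\}]\subseteq\{i\}$. So $z(s)=i$.
\end{proof}

\section{Squares and higher powers}

Powers of exponent below $\mathfrak h$ were handled in \cite{ORT}, and in finite dimensions in \cite{RST}. To go further we cannot rely on a single infinite set $M$, so we work with filters.

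All filters on $\w$ contain the cofinite sets, and $[F]$ is the set of ultrafilters extending $F$. A \emph{countable extension} of $F$ is a filter generated by $F$ and countably many further sets. A true statement of the form $D\in\hat f_t(p)$ is witnessed by a $p$-branching tree, and so by countably many members of $p$. Hence, if countably many such statements hold at $p\in[F]$, they hold throughout $[G]$ for some countable extension $G$ of $F$. We call this \emph{freezing} the statements.

\begin{lem}\label{filterlemma}
For every filter $F$ and every $f:\cB\to\beta\w$ there is a countable extension $G$ of $F$ such that one of the following holds.
\begin{enumerate}
\item[(a)] $\hat f(p)\in\ran f$ for all $p\in[G]$.
\item[(b)] There are $g,h:\w\to\w$ such that $h(\hat f(p))=g(p)\in\w^*$ for all $p\in[G]$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\rho(\cB)$. In rank $0$, (a) holds. In positive rank, write $x_n(p)=\hat f_{\{n\}}(p)$, so that $\hat f(p)=p\text{-}\lim x_n(p)$.

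\case{CASE 1}{For some $n$ and some countable extension $F'$ of $F$, the maps $\hat f$ and $x_n$ agree on $[F']$.}
Apply the inductive hypothesis to $F'$ and $f_{\{n\}}$.

\case{CASE 2}{There are no such $n$ and $F'$.}
Build an increasing chain of countable extensions of $F$. At step $n$, choose $p$ extending the current filter with $\hat f(p)\neq x_n(p)$, choose $D_n\in\hat f(p)\setminus x_n(p)$, and freeze the statements $D_n\in\hat f(p)$ and $\w\setminus D_n\in x_n(p)$. Let $F'$ be the union of the chain. Pick $p_0\in[F']$ and freeze, for all $i$ and $n$, the information of whether $D_i\in x_n(p_0)$. Call the result $G$. Lemma \ref{firstfailure}(2) applies at every $p\in[G]$, and the functions $g$ and $h$ that it provides do not depend on $p$. Thus (b) holds.
\end{proof}

\begin{lem}\label{uavoid}
Let $\cF$ be a family of at most $\fu$ sequences in $\beta\w$, let $M\in[\w]^\w$, and let $A\subseteq\beta\w$ have size less than $2^\fu$. Then $\Lambda(\cF,p)\cap A=\emptyset$ for some $p\in M^*$.
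\end{lem}

\begin{proof}
Call a filter \emph{small} if it has a base of size less than $\fu$. If $H$ is small and $g$ maps $[H]$ into $\w^*$, then $g$ is not constant on $[H]$. For otherwise the images under $g$ of a base of $H$ would form a base of the constant value. Consequently, if $H^0,H^1$ are small and $g$ maps $[H^0]$ into $\w^*$, there are $p^i\in[H^i]$ and $D\in g(p^0)\setminus g(p^1)$. Adding $g^{-1}[D]$ to $H^0$ and its complement to $H^1$ makes the images of $[H^0]$ and $[H^1]$ under $g$ disjoint. We call this \emph{separating along $g$}.

We may assume that $|A|\geq\fu$. Let $\mu$ be the least infinite cardinal with $2^\mu>|A|$. Then $\mu\leq\fu$, and the tree $2^{<\mu}$ has at most $|A|$ nodes.

\medskip\noindent\textbf{Claim.} \emph{Let $F$ be small and let $\cF'=\{f^\xi:\xi<\mu\}$ be a family of sequences in $\beta\w$. There is a filter $F'$, generated by $F$ and at most $\mu$ further sets, such that $\Lambda(\cF',p)\cap A=\emptyset$ for all $p\in[F']$.}
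\medskip

We define filters $F_\sigma$ for $\sigma\in2^{\leq\mu}$, starting with $F_\emptyset=F$ and taking unions at limit levels. If $\sigma$ has length $\xi$, then $F_\sigma$ will be generated by $F$ and at most $|\xi|+\w$ further sets. In particular it will be small when $\xi<\mu$.

Given $F_\sigma$ with $\sigma$ of length $\xi<\mu$, apply Lemma \ref{filterlemma} to $F_\sigma$ and $f^\xi$ to get $G_\sigma$. If (a) fails, let $g_\sigma,h_\sigma$ witness (b). Now start with two copies of $G_\sigma$ and separate them successively along every $g_\tau$ which is defined and has $\tau\subseteq\sigma$. This adds at most $|\xi|+\w$ sets, so the filters stay small throughout. Call the results $F_{\sigma^\frown0}$ and $F_{\sigma^\frown1}$.

Suppose that $b\in2^\mu$ and that $F_b$ does not satisfy the Claim. Then there are $\xi<\mu$ and $p\in[F_b]$ with $a:=\hat f^\xi(p)\in A\setminus\ran f^\xi$. For $\sigma=b\restriction\xi$, the function $g_\sigma$ is defined and $g_\sigma(p)=h_\sigma(a)$. Distinct branches $b,b'$ through $\sigma$ give sets $[F_b],[F_{b'}]$ with disjoint images under $g_\sigma$. So the pair $(\sigma,a)$ determines $b$. There are at most $|A|<2^\mu$ such pairs, and the Claim follows.

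If $\mu=\fu$, apply the Claim once, to $\cF$ and the filter generated by $M$ and the cofinite sets. If $\mu<\fu$, start from the same filter and apply the Claim to the members of $\cF$ one at a time, in a recursion of length at most $\fu$. At stage $\xi<\fu$ the filter has a base of size at most $\mu+|\xi|<\fu$, so the recursion can continue. In both cases any ultrafilter extending the final filter is as required.
\end{proof}

Call a pair $(\lambda,\theta)$ of infinite cardinals \emph{admissible} if $\theta^\lambda=\theta$ and the conclusion of Lemma \ref{uavoid} holds whenever $|\cF|\leq\lambda$ and $|A|<\theta$. Note that then $\theta\geq2^\lambda$. By Corollary \ref{countableavoid} and Lemma \ref{uavoid}, the pairs $(\w,\fc)$, $(\w,2^\fc)$ and $(\fu,2^\fu)$ are admissible. The next construction is a version of Nov\'ak's recursion.

\begin{propo}\label{pieces}
Let $(\lambda,\theta)$ be admissible. There are a set $W$ of size $\theta$ with $\w\subseteq W\subseteq\beta\w$ and pairwise disjoint sets $P_\eta\subseteq W\setminus\w$, $\eta<\theta$, with the following property. For every $\eta<\theta$, every $M\in[\w]^\w$ and every family $\cF$ of at most $\lambda$ sequences in $W$, there is $p\in M^*$ such that $\Lambda(\cF,p)\subseteq P_\eta$. If $\theta=2^\fc$, we may take $W=\beta\w$.
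\end{propo}

\begin{proof}
Each set $\Lambda(\cF,p)$ has size at most $\lambda<\theta$. So for each pair $(M,\cF)$, repeated use of admissibility gives $p_\zeta\in M^*$, $\zeta<\theta$, such that the sets $\Lambda(\cF,p_\zeta)$ are pairwise disjoint. Fix such a choice and call these sets the \emph{candidates} for $(M,\cF)$. Since $\theta^\lambda=\theta\geq\fc$, closing off in $\lambda^+$ steps gives $W\supseteq\w$ of size $\theta$ which contains all candidates for $(M,\cF)$ whenever $\cF$ consists of sequences in $W$. If $\theta=2^\fc$, then $\beta\w$ is such a set.

List the triples $(\eta,M,\cF)$ of the statement in type $\theta$. When a triple is reached, fewer than $\theta$ points have been distributed among the sets $P_{\eta'}$. Hence some candidate for $(M,\cF)$ misses these points and $\w$. Put its elements into $P_\eta$.
\end{proof}

To pass from many spaces to a single one we use a classical device, as in Frol\'ik's examples on powers of countably compact spaces \cite{Fro}. Given nonempty subspaces $X_\xi$ of compact spaces $K_\xi$, $\xi<\kappa$, let
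$$\bigvee_{\xi<\kappa}X_\xi=\{\infty\}\cup\bigcup_{\xi<\kappa}\{\xi\}\times X_\xi,$$
with the topology inherited from the one-point compactification of $\bigoplus_\xi K_\xi$. If $\kappa$ is finite, $\infty$ is isolated. For a sequence $f$ in this space, define $f^\xi:\cB\to X_\xi$ by $f^\xi(s)=x$ if $f(s)=(\xi,x)$, giving $f^\xi$ a fixed value in $X_\xi$ elsewhere. The summands are clopen, so:
\begin{itemize}
\item[$(\star)$] If $p\in M^*$, $t\in T(\cB)$ and $t\subseteq M$, then $\hat f_t(p)$ is either $\infty$ or $(\xi,\hat f^\xi_t(p))$ for some $\xi$ such that $f[\cB|M]$ meets the $\xi$-th summand.
\end{itemize}

\begin{lem}\label{diagonal}
Suppose that $X_\xi\subseteq\beta\w$ and $\bigcap_{\xi<\kappa}X_\xi=\w$, and let $X=\bigvee_{\xi<\kappa}X_\xi$. Then $X^\kappa$ is not countably compact. If $\kappa\leq\w$, it is not pseudocompact.
\end{lem}

\begin{proof}
A $p$-limit of the points $((\xi,n))_{\xi<\kappa}$, $n\in\w$, has $\xi$-th coordinate $(\xi,p)$. For $p\in\w^*$ this would give $p\in\bigcap_\xi X_\xi$, which is impossible.

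For $\kappa\leq\w$, consider the nonempty open sets
$$U_n=\{x\in X^\kappa:x_\xi=(\xi,n)\text{ whenever }\xi<\kappa\text{ and }\xi\leq n\}.$$
If they are not locally finite at $x$, there is $p\in\w^*$ such that each neighborhood of $x$ meets $U_n$ for $p$-many $n$. Again $x_\xi=(\xi,p)$ for all $\xi$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For every cardinal $2\leq\kappa\leq\fu^+$ there is a space $X$ such that $X^\nu$ is $\w_1$-cascade countably compact for all $\nu<\kappa$, while $X^\kappa$ is not countably compact. If $\kappa\leq\w$, then $X^\kappa$ is not pseudocompact. If $\kappa$ is finite, $X$ can be taken to be a subspace of $\beta\w$ of size $\fc$.
\end{thm}

\begin{proof}
Apply Proposition \ref{pieces} with $(\lambda,\theta)=(\w,\fc)$ if $\kappa\leq\w_1$, and with $(\fu,2^\fu)$ otherwise. In both cases $\kappa\leq\lambda^+\leq\theta$. Let
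$$X_\xi=\w\cup\bigcup\{P_\eta:\eta<\kappa,\ \eta\neq\xi\},\qquad X=\bigvee_{\xi<\kappa}X_\xi .$$
Lemma \ref{diagonal} gives the assertions about $X^\kappa$. For finite $\kappa$ the ambient compact space is homeomorphic to $\beta\w$.

Let $\nu<\kappa$, and let $f^i:\cB\to X$, $i<\nu$, be the coordinates of a sequence in $X^\nu$. We first find $M\in[\w]^\w$ and $\eta<\kappa$ such that no $f^i[\cB|M]$ meets the $\eta$-th summand. If $\nu$ is infinite, the $f^i$ meet at most $\nu$ summands altogether, so we can take $M=\w$. If $\nu$ is finite, color $s\in\cB$ by recording, for each $i<\nu$, which of the summands $0,\dots,\nu$ contains $f^i(s)$, if any. On a monochromatic $\cB|M$ at most $\nu$ of these $\nu+1$ summands are met.

Let $I\subseteq\kappa\setminus\{\eta\}$ index the summands met by the sets $f^i[\cB|M]$. The family
$$\cF=\{(f^i)^\xi_t:i<\nu,\ \xi\in I,\ t\in T(\cB)\}$$
consists of at most $\lambda$ sequences in $W$. Choose $p\in M^*$ with $\Lambda(\cF,p)\subseteq P_\eta$. For $\xi\in I$ the limit of $(f^i)^\xi_t$ along $p$ is either in the range of that sequence or in $P_\eta$, and in both cases it is in $X_\xi$. By $(\star)$, $\hat f^i_t(p)\in X$ for all $i<\nu$ and all $t$ in the $p$-branching tree $\{t\in T(\cB):t\subseteq M\}$.
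\end{proof}

The case $\kappa=2$ strengthens \cite[Theorem 4.8]{CMS} and its finite dimensional extension in \cite{RST}.

\begin{coro}\label{square}
There is an $\w_1$-cascade countably compact subspace of $\beta\w$ whose square is not pseudocompact.\qed
\end{coro}

We turn to the limits of Theorem \ref{main}. Say that two free ultrafilters are \emph{compatible} if they have a common free image. The argument for $(2)\Rightarrow(3)$ below adapts the proof of Ginsburg and Saks \cite{GS} that a space with countably compact $2^\fc$-th power is $p$-compact for some $p$. The use of many unrelated ultrafilters in the converse follows Saks \cite{Saks}.

\begin{thm}\label{large}
For a cardinal $\kappa>\fc$ the following are equivalent.
\begin{enumerate}
\item There is a space $X$ such that $X^\nu$ is $\w_1$-cascade countably compact for all $\nu<\kappa$ and $X^\kappa$ is not countably compact.
\item There is a space $X$ such that $X^\nu$ is countably compact for all $\nu<\kappa$ and $X^\kappa$ is not.
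\item There are $\kappa$ pairwise incompatible free ultrafilters on $\w$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ is immediate.

$(2)\Rightarrow(3)$. Suppose that some maximal pairwise incompatible family has size less than $\kappa$, and let $R$ be the set of free images of its members. Then $|R|\cdot\fc<\kappa$, and every $p\in\w^*$ has an image in $R$. Since $X^\kappa$ is not countably compact, for each $r\in R$ there is $z_r:\w\to X$ with no $r$-limit. If $g(p)=r$, then $z_r\circ g$ has no $p$-limit. So the sequence in $X^{R\times\w^\w}$ with coordinates $z_r\circ g$ has no $p$-limit for any $p\in\w^*$. This contradicts (2).

$(3)\Rightarrow(1)$. Let $p_\eta$, $\eta<\kappa$, be pairwise incompatible. Let $X_\xi$ be the set of those $x\in\beta\w$ such that every free image of $x$ is compatible with some $p_\eta$, $\eta\neq\xi$. Clearly $\w\subseteq X_\xi$. Suppose that a free $x$ lies in every $X_\xi$. Then $x$ has a free image $r$ in common with some $p_\eta$. As $x\in X_\eta$, the ultrafilter $r$ is compatible with some $p_\zeta$, $\zeta\neq\eta$. Then $p_\eta$ and $p_\zeta$ are compatible, which is false. Hence $\bigcap_\xi X_\xi=\w$, and Lemma \ref{diagonal} applies to $X=\bigvee_{\xi<\kappa}X_\xi$.

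Next, $X_\xi$ is closed under $p_\eta$-limits for $\eta\neq\xi$. To see this, let $x=p_\eta\text{-}\lim x_n$ with $x_n\in X_\xi$, and let $r=k(x)$ be a free image of $x$. If $r=k(x_n)$ for some $n$, then $r$ is compatible with some $p_\zeta$, $\zeta\neq\xi$. Otherwise choose $D_n\in r\setminus k(x_n)$. Since $r=p_\eta\text{-}\lim k(x_n)$, Lemma \ref{firstfailure}(2) shows that $r$ is compatible with $p_\eta$.

It follows that $Y_\eta=X\setminus(\{\eta\}\times X_\eta)$ is closed under $p_\eta$-limits. For $\nu<\kappa$, any sequence $f:\cB\to X^\nu$ takes values in $Y_\eta^\nu$ for some $\eta$. Induction on the rank of $\cB[t]$ gives $\hat f_t(p_\eta)\in Y_\eta^\nu$ for all $t\in T(\cB)$.
\end{proof}

\begin{coro}
Let $S$ be the set of cardinals $\kappa\geq2$ for which statement (1) of Theorem \ref{large} holds.
\begin{enumerate}
\item If $\fu=\fc$, then $S=\{\kappa:2\leq\kappa\leq2^\fc\}$.
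\item In the Miller model, $S=\{\kappa:2\leq\kappa\leq\fu^+\}$. There, no $\kappa>\fu^+$ is possible even for ordinary countable compactness.
\end{enumerate}
\end{coro}

\begin{proof}
Assume $\fu=\fc$. Given fewer than $2^\fc$ free ultrafilters, let $A$ be the set of their free images. Lemma \ref{uavoid}, applied to the family of all maps $[\w]^1\to\w$, gives an ultrafilter incompatible with all of them. So there are $2^\fc$ pairwise incompatible ultrafilters, and there cannot be more. In the Miller model $\fu=\w_1$, $\fc=\w_2$, and any two free ultrafilters have a common finite-to-one image \cite{BS}. Both assertions now follow from Theorems \ref{main} and \ref{large}.
\end{proof}

\section{Separating the dimensions}\label{dimensions}

The front $\{\emptyset\}$ is \emph{uniform}. A front $\cC$ of rank $\alpha>0$ is uniform if all the $\cC[\{n\}]$ are uniform and their ranks are constant when $\alpha$ is a successor, and strictly increasing when $\alpha$ is a limit. There are uniform barriers on $\w$ of every countable rank (see \cite{PR,Tod}). An induction shows that if $\cC$ is uniform of rank $\alpha$, then every $q$-branching subtree of $T(\cC)$ has rank $\alpha$.

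For a barrier $\cC$ of positive rank, regarded as a discrete space, let
$$Z_\cC=\{q^\cC:q\in\w^*\}\subseteq\beta\cC\setminus\cC.$$
The map $\min:\cC\to\w$ sends $q^\cC$ to $q$. Since $\beta\cC$ is homeomorphic to $\beta\w$, our earlier results apply to sequences in $\beta\cC$. The next lemma says that sequences of smaller rank can be kept from producing new points of $Z_\cC$.

\begin{lem}\label{ranklemma}
Let $\cC$ be a uniform barrier, let $\rho(\cB)<\rho(\cC)$ and let $f:\cB\to\beta\cC$. Every $N\in[\w]^\w$ has an infinite subset $M$ such that $\hat f(p)\notin Z_\cC\setminus\ran f$ for all $p\in M^*$.
\end{lem}

\begin{proof}
Let $y=\min\circ f:\cB\to\beta\w$. If $\hat f(p)=q^\cC$, then $\hat y(p)=q$. Choose $M\in[N]^\w$ such that $\cB|M$ is a barrier on $M$ and $M$ satisfies Lemma \ref{selector} for $y$.

\case{CASE 1}{$y$ is constant on $\cB|M$.}
Then $\hat y$ is constant on $M^*$, so at most one point of $Z_\cC$ has the form $\hat f(p)$ with $p\in M^*$. Apply Corollary \ref{countableavoid}(2).

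\case{CASE 2}{There is $h:\w\to\w$ with $h(y(s))\in s$ for all $s\in\cB|M$.}
As in the proof of Theorem \ref{dichotomy}, $h(\hat y(p))=p$ for $p\in M^*$. Therefore
\begin{equation}\label{decode}
p\in M^*\text{ and }\hat f(p)=q^\cC\quad\Longrightarrow\quad h(q)=p.
\end{equation}
Put $S_s=\{c\in\cC:h[c]\subseteq s\}$. By the Nash-Williams theorem we may assume that $S_s\in f(s)$ holds for all $s\in\cB|M$ or for none.

\case{Subcase 2.1}{$S_s\in f(s)$ for all $s\in\cB|M$.}
Subsets of members of $\cB|M$ are in $T(\cB)$. So the set $E=\{c\in\cC:h[c]\in T(\cB)\}$ belongs to $f(s)$ for all $s\in\cB|M$. Suppose that $p\in M^*$ and $\hat f(p)=q^\cC$. Then $E\in q^\cC$. By \eqref{decode}, $h(q)$ is free, so the nodes of $T(\cC)$ on which $h$ is strictly increasing form a $q$-branching tree. Hence there is a $q$-branching tree $T\subseteq T(\cC)$ such that $T\cap\cC\subseteq E$ and $h$ is strictly increasing on each node of $T$. The map $t\mapsto h[t]$ sends $T$ into $T(\cB)$ and preserves proper initial segments. Since $T$ has rank $\rho(\cC)$, we get $\rho(\cC)\leq\rho(\cB)$, a contradiction.

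\case{Subcase 2.2}{$S_s\notin f(s)$ for all $s\in\cB|M$.}
For $s\in\cB|M$ choose $e_s:\cC\to\w$ with $e_s(c)\in h[c]\setminus s$ whenever $c\notin S_s$. Let $z(s)=e_s(f(s))$, and define $z$ arbitrarily on the rest of $\cB$. Then $z(s)\notin s$ for $s\in\cB|M$. By Corollary \ref{free} we can shrink $M$ so that $M\notin z(s)$ for all $s\in\cB|M$. For such $s$ we have $e_s(c)\in h[c]\setminus M$ for $f(s)$-many $c$. So the set $E=\{c\in\cC:h[c]\not\subseteq M\}$ belongs to $f(s)$ for all $s\in\cB|M$, and hence to $\hat f(p)$ for all $p\in M^*$. If $\hat f(p)=q^\cC$, then $h^{-1}[M]\in q$ by \eqref{decode}. Thus $\hat f(p)$ also contains $\cC|h^{-1}[M]$, which is disjoint from $E$. This is a contradiction.
\end{proof}

\begin{thm}\label{hierarchy}
Let $\cC$ be a uniform barrier on $\w$ of rank $\alpha\geq2$, and let $X=\beta\cC\setminus Z_\cC$. Then $X$ is not $\cC$-countably compact, but $X^\w$ is $\gamma$-cascade countably compact for every $\gamma<\alpha$.
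\end{thm}

\begin{proof}
The $q^\cC$-limit of the inclusion $\cC\to X$ is $q^\cC$, which is not in $X$. Now let $\rho(\cB)<\alpha$ and $f^i:\cB\to X$ for $i\in\w$. Diagonalize Lemma \ref{ranklemma} over the sequences $f^i_t$. We get $p$ such that $\hat f^i_t(p)\in X$ for all $i\in\w$ and all $t\in T(\cB)$.
\end{proof}

Thus for $1\leq\gamma<\alpha<\w_1$ there is a $\gamma$-countably compact space which is not $\alpha$-countably compact, as asked in \cite[Question 3.10]{CMS}. For $\alpha=2$ we get a space whose countable power is countably compact and which is not $2$-countably compact. So Question 4.18 of \cite{CMS} has a negative answer. Question 3.9 has a positive one, which extends the case $n=2$ proved in \cite[Theorem 3.8]{CMS}.

\begin{coro}
For $1\leq m<n<\w$, the space $\beta(\w^n)\setminus\{p\otimes\cdots\otimes p:p\in\w^*\}$ is $m$-cascade countably compact.
\end{coro}

\begin{proof}
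Identify $\cC=[\w]^n$ with the set of increasing $n$-tuples. The space is the topological sum of $X=\beta\cC\setminus Z_\cC$ and a compact space $K$. Given a sequence $f$ of rank $m$, replace its values in $K$ by a point of $X$ to obtain $f'$. The preceding proof gives $p$ with all $\hat f'_t(p)$ in $X$. Each $\hat f_t(p)$ either equals $\hat f'_t(p)$ or lies in $K$.
\end{proof}

Finally we separate the two properties at every rank. The case $\alpha=2$ follows from the group of \cite{RST} mentioned in the introduction. The idea of allowing different ultrafilters in different summands comes from \cite[Theorem 4.10]{CMS}.

\begin{thm}\label{notcascade}
For every $2\leq\alpha<\w_1$ there is an $\w_1$-countably compact space which is $\gamma$-cascade countably compact for all $\gamma<\alpha$, but is not $\alpha$-cascade countably compact.
\end{thm}

\begin{proof}
Fix a uniform barrier $\cC$ on $\w$ of rank $\alpha$. Let $\cC_n=\cC[\{n\}]$ and $\alpha_n=\rho(\cC_n)$. After deleting $0$ and re-enumerating, we may assume that all $\alpha_n\geq1$. Take the sets $P_n$, $n\in\w$, from Proposition \ref{pieces} with $(\lambda,\theta)=(\w,2^\fc)$ and $W=\beta\w$. Let
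$$Y_n=\beta\cC_n\setminus\{q^{\cC_n}:q\in\w^*\setminus P_n\},\qquad X=\bigvee_{n\in\w}Y_n.$$
Consider the $\cC$-sequence $f(\{n\}\cup c)=(n,c)$, where $c\in\cC_n$. We have $\hat f_{\{n\}}(p)=(n,p^{\cC_n})$, which is in $X$ only if $p\in P_n$. This holds for at most one $n$, so $X$ is not $\cC$-cascade countably compact.

Now let $f:\cB\to X$ be arbitrary.

\case{CASE 1}{$f[\cB|M]\subseteq\{n\}\times Y_n$ for some $n$ and some infinite $M$.}
Let $y=\min\circ f^n:\cB\to\beta\w$, and let $A=\{q^{\cC_n}:q\in\w^*\cap\ran y\}$. By Corollary \ref{countableavoid}(2), shrink $M$ so that $\hat f^n_t(p)\notin A\setminus\ran f^n$ for all $t$ and all $p\in M^*$. By Proposition \ref{pieces}, choose $p\in M^*$ such that $\hat y_t(p)\in P_n\cup\ran y$ for all $t$.

Suppose that $\hat f^n_t(p)\notin Y_n$. Then $\hat f^n_t(p)=q^{\cC_n}$ with $q\notin P_n$. Since $q=\hat y_t(p)$, we get $q\in\ran y$. So $\hat f^n_t(p)\in A\setminus\ran f^n$, a contradiction. By $(\star)$, $\hat f_t(p)\in X$ for all nodes $t\subseteq M$.

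\case{CASE 2}{There are no such $n$ and $M$.}
The Nash-Williams theorem and a pseudointersection give $M$ such that each summand is missed by $f[\cB|(M\setminus k)]$ for some $k$. Then $\hat f(p)=\infty$ for all $p\in M^*$. Together with Case 1, this shows that $X$ is $\w_1$-countably compact.

Assume in addition that $\rho(\cB)<\alpha$. Choose $m$ such that $\alpha_n\geq\rho(\cB)$ for all $n\geq m$. Delete finitely many points from $M$ so that $f[\cB|M]$ misses the summands with index below $m$. For $n\geq m$ and $t\neq\emptyset$ we have $\rho(\cB[t])<\alpha_n$, so Lemma \ref{ranklemma} applies to $f^n_t$. Diagonalizing, we find $p\in M^*$ with $\hat f^n_t(p)\in Y_n$ for all these $n$ and $t$. By $(\star)$, $\hat f_t(p)\in X$ for all nonempty nodes $t\subseteq M$, and $\hat f(p)=\infty\in X$.
\end{proof}

The three kinds of failure can be prescribed together.

\begin{coro}
Let $2\leq\alpha\leq\delta<\w_1$. There is a space which is $\gamma$-cascade countably compact for all $\gamma<\alpha$ but not for $\alpha$, is $\gamma$-countably compact for all $\gamma<\delta$ but not for $\delta$, and whose square is not pseudocompact.
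\end{coro}

\begin{proof}
Take the topological sum of the spaces from Theorem \ref{notcascade} (for $\alpha$), Theorem \ref{hierarchy} (for $\delta$) and Corollary \ref{square}. Each failure passes from a summand to the sum. By the Nash-Williams theorem, any $\cB$-sequence in the sum maps some $\cB|M$ into one summand. After re-enumerating $M$, this is a sequence on a front of rank at most $\rho(\cB)$, so the positive properties are preserved.
\end{proof}

Theorems \ref{main} and \ref{large} cover every cardinal when $\fc\leq\fu^+$, and in particular when $\fc\leq\w_2$. We have not been able to decide the remaining case.

\begin{que}
Does the first assertion of Theorem \ref{main} hold in \textsf{ZFC} for every cardinal $\kappa$ with $\fu^+<\kappa\leq\fc$?
\end{que}

\end{document}
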